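\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{oq}{Open Question}

\title{Linear Size Preservers in Directed Graphs:\\ The Threshold Is Not $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $n$-node undirected graphs, distance preservers on $O(n)$ edges are guaranteed exactly when the number $p$ of demand pairs is $O(\sqrt n)$.
We show that in directed graphs this threshold moves down for distances and up for reachability.
\begin{enumerate}
\item For every fixed $d\ge3$, there are directed weighted graphs in which $p=O(n^{1/2-1/(2d)})$ demand pairs force $(d-o(1))n$ edges in a distance preserver.
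Hence $O(n)$ edges are insufficient for every $p=n^{1/2-o(1)}$.
In particular, the $\Omega(n+n^{2/3}p^{2/3})$ lower bound of Coppersmith and Elkin is not tight, and directed graphs need asymptotically more edges than undirected ones.
\item There is an absolute constant $c>0$ such that reachability among any $p\le n^{1/2+c}$ demand pairs can be preserved with $O(n)$ edges.
\item In directed unweighted graphs, $p+o(n^2)$ edges always suffice to preserve $p$ distances. This answers a question of Bodwin.
\end{enumerate}
\end{abstract}

\section{Introduction}

The subject of this paper is the number of edges one must keep in order to connect $p$ given node pairs as well as the input graph does.

\begin{definition}[Preservers \cite{CE06,AB18}]
Let $G=(V,E)$ be a graph and let $P\subseteq V\times V$ be a set of $p$ demand pairs.
A subgraph $H$ is a \emph{distance preserver} if $\dist_H(s,t)=\dist_G(s,t)$ for every $(s,t)\in P$.
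It is a \emph{reachability preserver} if every pair of $P$ that is joined by a path in $G$ is joined by a path in $H$.
\end{definition}

One demand pair can force $n-1$ edges, and $p$ pairs can force $p$ edges, so the best possible outcome is a preserver of \emph{linear size} $O(n+p)$.
For undirected distances, the first range in which this is achievable ends at $p=\Theta(\sqrt n)$.
The reason is that two consistently chosen shortest paths can merge only once, so $p$ paths have $O(p^2)$ merges.

In a directed graph, two shortest paths can meet many times, provided that they visit their common nodes in opposite orders.
No previous lower bound for distance preservers has gained from this.
We show that it can be exploited.
We also show that the count of $p^2$ merges is polynomially too generous when only reachability has to be preserved.

\subsection{Prior Work}

Table \ref{tab} lists the published thresholds for preservers on $O(n)$ edges.
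The relevant bounds are as follows.
\begin{itemize}
\item Coppersmith and Elkin \cite{CE06} proved upper bounds of $O(n+n^{1/2}p)$ for undirected weighted graphs and $O(np^{1/2})$ for directed weighted graphs.
Their lower bound $\Omega(n+n^{2/3}p^{2/3})$ is undirected, and it has also remained the best one for directed graphs.

\item Bodwin \cite{Bod21} showed that $2n+\binom p3$ edges suffice in directed weighted graphs.
He asked where between $n^{1/3}$ and $n^{1/2}$ the threshold for $O(n)$ edges lies.
He also showed that $O(p)+o(n^2)$ edges suffice in undirected unweighted graphs, and asked whether some $p=o(n^2)$ admits preservers of size $O(p)$ in directed unweighted graphs.

\item Bodwin, Hoppenworth and Trabelsi \cite{BHT23} showed that the bound $O(n+n^{2/3}p)$ of \cite{Bod21} is tight for abstract consistent path systems.
Their result does not supply edge weights that make the paths shortest.
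Further upper bounds for unweighted graphs appear in \cite{BV21,HXX25,CCTY26}.

\item Reachability preservers were introduced by Abboud and Bodwin \cite{AB18}, and the upper bounds were improved in \cite{BHT23,BL25}.
All of these bounds become superlinear once $p=\omega(\sqrt n)$.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $O(n)$ edges suffice & $\omega(n)$ edges needed & \textbf{This paper}\\
\hline
Undirected distances & $p=O(n^{1/2})$ & $p=\omega(n^{1/2})$ & \\
\hline
Directed weighted distances & $p=O(n^{1/3})$ & $p=\omega(n^{1/2})$ & $\omega(n)$ at $p=n^{1/2-o(1)}$\\
\hline
Reachability & $p=O(n^{1/2})$ & $p=\omega(n^{2/3})$ & $O(n)$ at $p=n^{1/2+c}$\\
\hline
\end{tabular}
\caption{\label{tab}Thresholds for preservers on $O(n)$ edges. The earlier entries are from \cite{CE06,Bod21,AB18}.}
\end{table}

\subsection{Our Results}

Our main result is a lower bound for directed weighted graphs.

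\begin{theorem}\label{thm:lb}
Let $d\ge3$ and $n\ge(16d^3)^d$ be integers.
There is an $n$-node directed graph with positive edge weights, and a set of
\[
p\le(4d)^d\,n^{\frac12-\frac1{2d}}
\]
demand pairs, for which every distance preserver has at least $dn/3$ edges.
For fixed $d$ and $n\to\infty$, every distance preserver has $(d-o(1))n$ edges.
\end{theorem}

So a guarantee of $Cn$ edges, for any constant $C$, can hold only for $p\le n^{1/2-\Omega(1/C)}$.
This rules out the upper end of the range in Bodwin's first question by a polynomial factor.

We may also let $d$ grow, since $(4d)^d\le n^{1/(4d)}$ when $d$ is at most a small multiple of $\sqrt{\log n/\log\log n}$.
It follows that $n^{1/2-\eps}$ demand pairs can require
\[
\Omega\left(n\cdot\min\left\{\frac1\eps,\ \sqrt{\frac{\log n}{\log\log n}}\right\}\right)
\]
edges.
Undirected graphs need only $O(n)$ edges throughout this range.
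To our knowledge, this is the first asymptotic separation between directed and undirected distance preservers.

For $d=3$ the exponent is optimal.
The theorem forces $(3-o(1))n$ edges with $O(n^{1/3})$ pairs, while $o(n^{1/3})$ pairs need only $(2+o(1))n$ edges by \cite{Bod21}.
We do not prove a matching upper bound for larger $d$, and our construction uses edge weights in an essential way.

\begin{oq}
For each $d\ge4$, do $(d-1+o(1))n$ edges suffice when $p=o(n^{1/2-1/(2d)})$?
Does an analogue of Theorem \ref{thm:lb} hold in unweighted graphs?
\end{oq}

Our second result shows that reachability behaves in the opposite way.

\begin{theorem}\label{thm:reach}
There is an absolute constant $\delta>0$ such that any $p$ demand pairs in an $n$-node directed graph have a reachability preserver on $O(n+p^{2-\delta})$ edges.
If the graph is acyclic, then $2n+O(p^{2-\delta})$ edges suffice.
\end{theorem}

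Thus linear size is available up to $p=n^{1/(2-\delta)}$.
The coefficient $2$ is optimal, as the rows and columns of a directed square grid show.
The value of $\delta$ that our proof gives is very small, so we fall well short of determining the threshold.

\begin{oq}
Do $n^{2/3-\eps}$ demand pairs always have a reachability preserver on $O_\eps(n)$ edges?
\end{oq}

Finally, we give a positive answer to Bodwin's question about directed unweighted graphs.
The leading coefficient is optimal, and the bound is $O(p)$ for some $p=o(n^2)$.

\begin{theorem}\label{thm:dense}
Any $p$ demand pairs in an $n$-node directed unweighted graph have a distance preserver on $p+O\big(n^2/2^{\Omega(\log^*n)}\big)$ edges.
\end{theorem}

\section{Lower Bounds for Directed Weighted Graphs}

This section proves Theorem \ref{thm:lb}.
We cover the nodes $d$ times by paths, once in each of $d$ colors.
In a planar grid, each color would need about $\sqrt n$ paths.
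However, one color can instead run backward through the entire grid as a single path.
We then take a product in which every color receives this advantage once.

\subsection{Colored Systems}

\begin{definition}[Colored System]
A \emph{$d$-colored system} consists of a finite set $V$ and, for each color $i\in\{1,\dots,d\}$,
\begin{itemize}
\item a partition $\Pi_i$ of $V$ into node sequences, called paths, and
\item a potential $f_i:V\to\mathbb Z$.
\end{itemize}
We require that whenever $v$ immediately follows $u$ on a path of $\Pi_i$,
\begin{equation}\label{eq:pot}
f_i(v)-f_i(u)>f_j(v)-f_j(u)\qquad\text{for all }j\ne i.
\end{equation}
Such a pair $(u,v)$ is an \emph{edge of color $i$}.
\end{definition}

By \eqref{eq:pot}, no ordered pair is an edge of two colors.

\begin{lemma}\label{lem:weights}
Suppose a $d$-colored system on $V$, with $d\ge2$, has $p$ paths in total.
Then there is a directed graph on $V$ with positive weights, and a set of at most $p$ demand pairs, whose only distance preserver has $d|V|-p$ edges.
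\end{lemma}
\begin{proof}
Take all colored edges.
Color $i$ contributes $|V|-|\Pi_i|$ of them, so there are $d|V|-p$ in total.
Put $g_i:=df_i-\sum_jf_j$, and give an edge $(u,v)$ of color $i$ the weight $w(u,v):=g_i(v)-g_i(u)$.
This is positive by \eqref{eq:pot}.

Fix a color $i$.
By \eqref{eq:pot}, every edge satisfies $w(u,v)\ge g_i(v)-g_i(u)$, with equality exactly when it has color $i$.
So every $s\leadsto t$ walk has weight at least $g_i(t)-g_i(s)$, with equality exactly when all its edges have color $i$.
The edges of color $i$ form node-disjoint paths.
Hence each path of $\Pi_i$ is the unique shortest path between its endpoints.
Making these endpoints the demand pairs forces every edge.
\end{proof}

\subsection{A System with One Long Path}

The first $d-1$ colors below are lines of distinct slopes, as in \cite{CE06}.
For the last color, recall the observation from \cite{HXX25} that the other paths must meet a given path in reverse order.
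We take this to the extreme.

\begin{lemma}\label{lem:base}
For all integers $d\ge3$ and $K\ge2$, there is a $d$-colored system on $dK^2$ nodes in which one color has a single path and each other color has at most $2dK$ paths.
\end{lemma}
\begin{proof}
The nodes are the integer points $(x,y)$ with $0\le x<K$ and $0\le y<dK$.

For $1\le a\le d-1$, the paths of color $a$ are the maximal progressions with step $(1,a)$.
Each one starts at a node with $x=0$ or $y<a$, so there are at most $dK+aK\le2dK$ of them.
Set
\[
f_a(x,y):=2ay-a^2x .
\]

Let $r(x,y):=dKx+y$, which is a bijection onto $\{0,\dots,dK^2-1\}$.
The single path of color $d$ lists all nodes in decreasing order of $r$.
Set $f_d:=-(3d^2K+1)\,r$.

We check \eqref{eq:pot}.
Along an edge of color $a<d$, the potential $f_b$ with $b<d$ changes by $2ab-b^2=a^2-(a-b)^2$.
This is uniquely maximized at $b=a$, where it is positive, whereas $f_d$ decreases.
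Along an edge of color $d$, the potential $f_d$ increases by $3d^2K+1$.
Any two values of $f_a$, for $a<d$, differ by at most $3d^2K$.
\end{proof}

\subsection{The Lexicographic Product}

The next operation replaces each node of one system by a copy of another.
It resembles the obstacle product \cite{AB17,Bod21} and the product of increasing sequences used in \cite{GL21}.
In contrast to the obstacle product, all inner paths of one color travel together along an outer path.
The potentials make this safe.

\begin{lemma}\label{lem:product}
Given $d$-colored systems $(V,\Pi_i,f_i)$ and $(V',\Pi'_i,f'_i)$, there is a $d$-colored system on $V\times V'$ with exactly $|\Pi_i|\,|\Pi'_i|$ paths of each color $i$.
\end{lemma}
\begin{proof}
For $\pi\in\Pi_i$ and $\pi'\in\Pi'_i$, list $\pi\times\pi'$ in lexicographic order and make it a path of color $i$.
These paths partition $V\times V'$.
Let $\Lambda$ be an integer larger than the difference between any two values of any function $f'_i-f'_j$, and set
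\[
F_i(v,v'):=\Lambda f_i(v)+f'_i(v').
\]
We must show that $F_i-F_j$ increases along every edge of color $i$, for each $j\ne i$.
There are two cases.
\begin{itemize}
\item The first coordinate is fixed and the second advances along $\pi'$.
Then $f'_i-f'_j$ increases, and so does $F_i-F_j$.
\item The first coordinate advances along $\pi$ and the second returns to the start of $\pi'$.
Then $\Lambda(f_i-f_j)$ increases by at least $\Lambda$, while $f'_i-f'_j$ decreases by less than $\Lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $K$ be the largest integer with $n':=(dK^2)^d\le n$.
The hypothesis on $n$ gives $K\ge4d$, and
\[
n'\ge n\left(\frac K{K+1}\right)^{2d}\ge n\left(1-\frac{2d}K\right).
\]
Take $d$ copies of the system from Lemma \ref{lem:base}, renaming colors so that color $i$ has the single path in the $i$th copy.
Multiply the copies using Lemma \ref{lem:product}.
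The product has $n'$ nodes and at most $(2dK)^{d-1}$ paths of each color.
The total number of paths is therefore
\[
p\le d(2dK)^{d-1}=d(4d)^{\frac{d-1}2}(dK^2)^{\frac{d-1}2}\le(4d)^d\,n^{\frac12-\frac1{2d}}.
\]
We also have $(2dK)^{d-1}\le n'/K$.
Apply Lemma \ref{lem:weights} and add $n-n'$ isolated nodes.
The number of forced edges is
\[
dn'-p\ge dn'\left(1-\frac1K\right)\ge dn\left(1-\frac{2d+1}K\right).
\]
This is at least $dn/3$, and it is $(d-o(1))n$ when $d$ is fixed.
\end{proof}

\section{$O(n)$-Sized Reachability Preservers}

We turn to Theorem \ref{thm:reach}.
We will show that a preserver with nearly $p^2$ threefold merges contains a very large set of the following kind.

\begin{definition}[$2$-Comparable Set]
A set $S$ of integer triples is \emph{$2$-comparable} if, whenever two distinct triples of $S$ agree in one coordinate, one of them is strictly larger than the other in both remaining coordinates.
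\end{definition}

These are the monotone matrices, or tripod packings, of Stein and Szab\'o \cite{SS94}.
We need the following estimate.

\begin{lemma}\label{lem:comp}
There is an absolute constant $\delta_0>0$ such that every $2$-comparable subset of $\{0,\dots,M-1\}^3$ has size $O(M^{2-\delta_0})$.
\end{lemma}

Gowers and Long \cite{GL21} proved such a bound under the stronger hypothesis that the set is $2$-increasing.
That does not suffice here, so we prove the lemma in Section \ref{sec:entropy}.

\subsection{From Preservers to $2$-Comparable Sets}

Each strongly connected component can be kept strongly connected with one in-tree and one out-tree, at a total cost of at most $2n$ edges, and then contracted.
So we may assume that $G$ is acyclic and that every demand pair is joined by a path.

Let $H$ be an edge-minimal reachability preserver.
Each edge of $H$ lies on every $s\leadsto t$ path in $H$ for some demand pair $(s,t)$, and we assign it to one such pair.
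Edges with the same head are assigned to different pairs.

At each node, group the incoming edges into triples, leaving at most two edges over.
Call each triple a \emph{point}.
If there are $N$ points, then
\begin{equation}\label{eq:size}
|E(H)|\le2n+3N.
\end{equation}
The \emph{line} of a demand pair $(s,t)$ lists the points containing an edge assigned to $(s,t)$, in the order in which these edges occur on an $s\leadsto t$ path.
Thus there are $p$ lines, and each point is on exactly three.

A \emph{hop} goes from a point to a later point on a common line.
Write $x\prec y$ if a nonempty sequence of hops leads from $x$ to $y$.
This is a strict partial order, because $H$ is acyclic.
The next lemma is the bridge-freeness property of \cite{BHT23}.

\begin{lemma}\label{lem:bridge}
If $x$ precedes $y$ on a line $\pi$, then every sequence of hops from $x$ to $y$ uses only $\pi$.
In particular, two lines share at most one point.
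\end{lemma}
\begin{proof}
Suppose the last hop is along $\pi'$.
The hops give a path in $H$ from the node of $x$ to the node of $y$, whose last edge is the edge of $y$ assigned to $\pi'$.
Splice this into a path for the demand pair of $\pi$.
The result enters the node of $y$ only once, and it must use the edge of $y$ assigned to $\pi$.
Hence $\pi'=\pi$.
The last hop therefore starts at $x$ or at a point after $x$ on $\pi$, and we finish by induction on the number of hops.
\end{proof}

It follows that every line has at most $p$ points.

\begin{lemma}\label{lem:extract}
If $N\ge2p$, then $\{0,\dots,p-1\}^3$ has a $2$-comparable subset of size at least $N^4/(128p^6)$.
\end{lemma}
\begin{proof}
Number the three lines through each point $x$ as $\pi_1(x),\pi_2(x),\pi_3(x)$.
Run the following experiment independently for $k=1,2,3$.
Choose a uniformly random line $w^k=(w^k_0,w^k_1,\dots)$.
At each of its points, \emph{mark} one of the other two lines through that point, uniformly at random.
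A point $x$ is \emph{captured} if, for each $k$, experiment $k$ marks $\pi_k(x)$ at a point that precedes $x$ on $\pi_k(x)$.

If $x$ has $h$ predecessors on $\pi_k(x)$, then exactly $2h$ other lines pass through them.
So experiment $k$ succeeds for $x$ with probability $h/p$.
Let $h_0:=\lfloor N/(2p)\rfloor\ge N/(4p)$.
At most $ph_0\le N/2$ points have fewer than $h_0$ predecessors on one of their lines.
Hence some outcome captures at least
\[
\frac N2\left(\frac N{4p^2}\right)^3=\frac{N^4}{128p^6}
\]
points.
Fix this outcome.

For a captured point $x$, let $\phi_k(x)$ be the index $i$ such that $\pi_k(x)$ was marked at $w^k_i$.
Then $\phi_k(x)$ is the largest index $j$ with $w^k_j\preceq x$.
Indeed, a larger index would give a sequence of hops from $w^k_i$ to $x$ that begins along $w^k$, contrary to Lemma \ref{lem:bridge}.
So each $\phi_k$ is nondecreasing with respect to $\prec$.
Moreover, $\phi_k(x)$ determines the line $\pi_k(x)$.

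Suppose that distinct captured points $x,y$ satisfy $\phi_k(x)=\phi_k(y)$.
They lie on a common line $\pi_k(x)$, so we may assume $x\prec y$.
For $k'\ne k$ we then have $\phi_{k'}(x)\le\phi_{k'}(y)$.
Equality would place both points on a second common line $\pi_{k'}(x)$, which is impossible.
Therefore $(\phi_1,\phi_2,\phi_3)$ is injective on the captured points, and its image is $2$-comparable.
\end{proof}

Lemmas \ref{lem:comp} and \ref{lem:extract} give $N=O(p+p^{2-\delta_0/4})$.
Together with \eqref{eq:size}, this proves Theorem \ref{thm:reach}.

\subsection{Bounding $2$-Comparable Sets}\label{sec:entropy}

The idea is as follows.
In a very dense $2$-comparable set, the third coordinate is close to an increasing linear function of each of the first two, at most scales.
After rescaling, $x+y-z$ is then nearly constant when $x$ is fixed and also when $y$ is fixed, but it varies when $z$ is fixed.
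Each scale thus creates mutual information between $x$ and $y$, and a dense set has little to spare.
The scale-by-scale structure is modeled on Guth's proof of the multilinear Kakeya inequality \cite{Guth15} and on local entropy averages \cite{HS12}.

In this subsection $H(\cdot)$ denotes Shannon entropy, and logarithms are natural.
We use two standard facts.
\begin{itemize}
\item If $U$ is integer-valued and $g$ is any real function, then
\begin{equation}\label{eq:moment}
H(U\mid T)\le\E|U-g(T)|+O(1).
\end{equation}
This follows by comparison with a two-sided geometric distribution.
\item If distributions $\mu,\nu$ have relative entropy $D=D(\mu\|\nu)$, then Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\|\mu-\nu\|_1\le\sqrt{2D}\qquad\text{and}\qquad\E_\mu\left|\ln\frac\mu\nu\right|\le D+\|\mu-\nu\|_1\le D+\sqrt{2D}.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
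Let $W$ be a large integer constant, to be fixed at the end.
Until then, all implied constants are independent of $W$.
We may assume $M=W^K$ with $K\ge1$.
Let $(X,Y,Z)$ be uniform on the $2$-comparable set $S$, and put $\Delta:=\ln(M^2/|S|)$.
Any two coordinates determine the triple.
Hence
\begin{equation}\label{eq:dense}
I(X;Y)\le\Delta,\qquad\min\{H(Z\mid X),\,H(Z\mid Y),\,H(Y\mid Z)\}\ge\ln M-\Delta.
\end{equation}
Let $Z_k$ be the first $k$ base-$W$ digits of $Z$, and let $\zeta_k\in\{0,\dots,W-1\}$ be the next digit.

\medskip\noindent\textbf{Local slopes.}
For fixed $x$, the other two coordinates increase together.
So we can partition $[0,M)$ into consecutive half-open intervals $J(x,0),\dots,J(x,M-1)$, possibly empty and with integer endpoints, such that $y\in J(x,z)$ whenever $(x,y,z)\in S$.
Let $J_k$ be the union of the intervals $J(X,z)$ over all $z$ with prefix $Z_k$, and let $b_k\ge1$ be its length.
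Note that $b_0=M$.

Given $(X,Z_k)$, consider three distributions on the next digit: its true conditional law $\mu$, the uniform law $u$, and the law $\nu$ proportional to the lengths of the $W$ corresponding subintervals of $J_k$.
Thus $\nu(\zeta_k)=b_{k+1}/b_k$.
By the chain rule and \eqref{eq:dense},
\[
\sum_{k<K}\E D(\mu\|u)=\ln M-H(Z\mid X)\le\Delta,\qquad
\sum_{k<K}\E D(\mu\|\nu)=\E\ln\frac M{b_K}-H(Z\mid X)\le\Delta.
\]
Exchanging $X$ and $Y$ gives intervals around $X$ whose lengths $a_k$ are determined by $(Y,Z_k)$, and two more such sums.
Let $\eps_k$ be the total of the four expected relative entropies at step $k$, and put $E_k:=1+W^2\eps_k$.
Then
\[
\sum_{k<K}E_k\le K+4W^2\Delta.
\]
Since $W\sqrt{\eps_k}\le E_k$, inequality \eqref{eq:pinsker} gives
\begin{equation}\label{eq:linear}
W\,\E\|\nu-u\|_1=O(E_k),\qquad W\,\E\left|\ln\frac{Wb_{k+1}}{b_k}\right|=O(E_k).
\end{equation}
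The same holds with $X$ and $Y$ exchanged.

\medskip\noindent\textbf{Cells.}
Define rounded slopes and rescaled coordinates by
\[
\alpha_k:=\lfloor W\ln a_k\rfloor,\quad\beta_k:=\lfloor W\ln b_k\rfloor,\quad
\xi_k:=\lfloor WXe^{-\alpha_k/W}\rfloor,\quad\eta_k:=\lfloor WYe^{-\beta_k/W}\rfloor.
\]
Let $C_0$ be constant, and set
\[
C_{k+1}:=(C_k,\xi_k,\eta_k,\zeta_k,\alpha_{k+1},\beta_{k+1}),\qquad L_k:=\xi_k+\eta_k-\zeta_k.
\]
Then $C_k$ determines $Z_k,\alpha_k,\beta_k$.
We make three observations.
\begin{enumerate}
\item $H(\alpha_{k+1},\beta_{k+1}\mid C_k)=O(E_k)$.

Indeed, $\beta_{k+1}-\beta_k+W\ln W=W\ln(Wb_{k+1}/b_k)+O(1)$, and similarly for $\alpha$.
Now apply \eqref{eq:linear} and \eqref{eq:moment}.

\item $H(L_k\mid X,C_k)=O(E_k)$ and $H(L_k\mid Y,C_k)=O(E_k)$.

The pair $(X,C_k)$ determines $\xi_k$ and the left endpoint $y_0$ of $J_k$.
Since $Y$ lies in the subinterval of $J_k$ indexed by $\zeta_k$,
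\[
\left|\frac{W(Y-y_0)}{b_k}-\zeta_k\right|\le1+W\|\nu-u\|_1.
\]
Replacing $b_k$ by $e^{\beta_k/W}$ changes the fraction by at most $W(e^{1/W}-1)\le2$.
So $\eta_k-\zeta_k$ is within $O(1)+W\|\nu-u\|_1$ of $Wy_0e^{-\beta_k/W}$, which is a function of $(X,C_k)$.
Apply \eqref{eq:linear} and \eqref{eq:moment}.
The second bound is symmetric.

\item $H(L_k\mid C_k)\ge H(C_{k+1}\mid C_k,Z)-O(E_k)$.

Given $Z$, the coordinates $X$ and $Y$ increase together.
So given $(C_k,Z)$, the possible pairs $(\xi_k,\eta_k)$ form a chain in the coordinatewise order, and each is determined by its sum.
Thus $(L_k,C_k,Z)$ determines $(\xi_k,\eta_k,\zeta_k)$.
The claim follows from $H(L_k\mid C_k)\ge H(L_k\mid C_k,Z)$ and the first observation.
\end{enumerate}

\noindent\textbf{Summing over scales.}
If $C$ and $T$ are functions of $(X,Y)$, then
\[
I(X;Y\mid C)-I(X;Y\mid C,T)=H(T\mid C)-H(T\mid X,C)-H(T\mid Y,C).
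\]
We use this identity to pass from $C_k$ to $C_{k+1}$ in three steps.
\begin{itemize}
\item Reveal $L_k$. By the second observation, the mutual information drops by at least $H(L_k\mid C_k)-O(E_k)$.
\item Reveal $\xi_k$ and then $\eta_k$. Given $C_k$, each is a function of just one of $X,Y$, so the mutual information does not rise. Now $\zeta_k$ is determined too.
\item Reveal $(\alpha_{k+1},\beta_{k+1})$. By the first observation, the mutual information rises by at most $O(E_k)$.
\end{itemize}
With the third observation, we get an absolute constant $c_0$ such that
\[
I(X;Y\mid C_k)-I(X;Y\mid C_{k+1})\ge H(C_{k+1}\mid C_k,Z)-c_0E_k.
\]
Summing over $k$ and using \eqref{eq:dense} yields
\begin{equation}\label{eq:sum}
\Delta\ge H(C_K\mid Z)-c_0K-4c_0W^2\Delta.
\end{equation}

It remains to bound $H(C_K\mid Z)$ from below.
The pair $(\eta_{K-1},\beta_{K-1})$ leaves at most $b_{K-1}$ possibilities for $Y$.
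Nonnegativity of relative entropy gives
\[
\E\ln\frac M{b_{K-1}}\ge H(Z_{K-1}\mid X)\ge\ln M-\Delta-\ln W.
\]
Hence $H(Y\mid C_K)\le\Delta+\ln W$, and so
\[
H(C_K\mid Z)\ge H(Y\mid Z)-H(Y\mid C_K)\ge\ln M-2\Delta-\ln W.
\]
Finally, fix $W$ with $\ln W\ge2c_0$, so that $c_0K\le\frac12\ln M$.
Then \eqref{eq:sum} becomes
\[
(3+4c_0W^2)\,\Delta\ge\tfrac12\ln M-\ln W,
\]
which is the required power saving.
\end{proof}

\section{$O(p)$-Sized Preservers for Directed Unweighted Graphs}

We close with the proof of Theorem \ref{thm:dense}.
We use the Ruzsa--Szemer\'edi theorem \cite{RS78} with Fox's bound \cite{Fox11}: for an absolute constant $c_1>0$, an $N$-node graph in which every edge lies in exactly one triangle has $O(N^2/2^{c_1\log^*N})$ edges.
Put $\rho:=2^{c_1\log^*n}$ and $R:=\lceil\sqrt\rho\,\rceil+1$.

We discard the demand pairs that are not joined by a path, and split the others by distance.
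The treatment of distant pairs is standard, and a sharper form is in \cite{BCE05}.

\begin{lemma}\label{lem:far}
The demand pairs at distance at least $R$ have a distance preserver on $O(n^2\ln R/R)$ edges.
\end{lemma}
\begin{proof}
Fix a shortest path for each pair.
Some node lies on at least an $R/n$ fraction of these paths.
Add shortest path trees into and out of that node, and discard the pairs whose paths contain it.
After $O(n\ln R/R)$ such rounds, at most $n^2/R^2$ pairs remain.
The $O(np^{1/2})$ bound of \cite{CE06} handles them with $O(n^2/R)$ further edges.
\end{proof}

For nearby pairs, we record distances in an extra coordinate in order to build triangles.
Kosowski, Uzna\'nski and Zuzic \cite{KUZ19} use a related classification by distance for hub labelings.

\begin{lemma}\label{lem:near}
The demand pairs at distance less than $R$ have a distance preserver on $p+O(n^2R/\rho)$ edges.
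\end{lemma}
\begin{proof}
Let $H$ be an edge-minimal distance preserver of these pairs, and measure all distances in $H$.
Each edge of $H$ lies on every shortest path of some demand pair, and we assign it to one such pair.
Group the edges assigned to each pair into \emph{couples}, leaving at most one edge over.
If there are $t$ couples, then $|E(H)|\le p+2t$.

Consider a couple whose earlier edge is $(x,y)$ and whose later edge $e$ has head $z$.
Every shortest $x\leadsto z$ path ends with $e$, and so does every shortest $y\leadsto z$ path.
This is because either one can be spliced into a shortest path for the demand pair.

Form a tripartite graph whose parts are three copies of $V\times\{1,\dots,2R\}$.
For each couple as above and each $1\le i\le R$, add the \emph{designated} triangle whose nodes in the three parts are
\[
(x,i),\qquad(y,i+1),\qquad(z,i+\dist(x,z)).
\]
Each of the pairs $(x,y)$, $(y,z)$, $(x,z)$ determines an edge of the couple, and hence the couple itself.
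So the $tR$ designated triangles are edge-disjoint.

Now take any triangle $(x,i),(y,j),(z,k)$.
Then $(x,y)$ is an edge of $H$, and
\[
j=i+1,\qquad k-j=\dist(y,z),\qquad k-i=\dist(x,z).
\]
So $(x,y)$ followed by a shortest $y\leadsto z$ path is a shortest $x\leadsto z$ path.
Consequently, the couples responsible for the two triangle edges at $(z,k)$ have the same later edge, and they coincide.
The triangle is therefore designated.

Every edge thus lies in exactly one triangle.
The graph has $6nR$ nodes, so $tR=O(n^2R^2/\rho)$, and the lemma follows.
\end{proof}

The union of the preservers from Lemmas \ref{lem:far} and \ref{lem:near} has $p+O(n^2\ln R/\sqrt\rho)$ edges.
This proves Theorem \ref{thm:dense}.

\end{document}
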